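\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Avoiding Increasing Four-Term Arithmetic Progressions\\ in Permutations of Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adenwalla permuted the integers to avoid monotone arithmetic progressions of length $5$, and Ho recently permuted the positive integers to avoid those of length $4$. We strengthen both results with a single permutation of the integers. It has no increasing progression of length $4$, which is best possible, and no decreasing progression of length $5$. Its decreasing progressions of length $4$ all end in negative terms, and each integer lies in only finitely many of them. We also construct a set of integers of density one that can be permuted to avoid progressions of length $4$ in both directions, so the supremum determined in (Geneson, 2026) is attained. Finally, we permute the rationals to avoid increasing progressions of length $4$ and decreasing progressions of length $5$, improving on the length $6$ in (K\'arolyi and Komj\'ath, 2017). We do not decide whether all the integers can be permuted to avoid length $4$ in both directions.
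\end{abstract}

\section{Introduction}

By a permutation of a countably infinite set we mean a sequence $a_1,a_2,a_3,\ldots$ listing each of its elements once. A \emph{$k$-AP} in a permutation is a subsequence $a,a+d,\ldots,a+(k-1)d$ with $d\neq0$. It is \emph{increasing} if $d>0$ and \emph{decreasing} if $d<0$. Davis, Entringer, Graham and Simmons \cite{Davis77} showed that every permutation of the positive integers has a $3$-AP and that some permutation has no $5$-AP. Ho \cite{Ho26} closed this gap by constructing one with no $4$-AP. For the integers, Geneson \cite{Geneson19} avoided $6$-APs and Adenwalla \cite{Adenwalla24} avoided $5$-APs. Whether $4$-APs can be avoided is the remaining case of Erd\H{o}s problem 195 \cite{Bloom}.

We settle the increasing half of this question, without losing Adenwalla's bound on the decreasing half. Theorem \ref{main} gives a permutation of the integers with no increasing $4$-AP and no $5$-AP. Increasing $3$-APs are unavoidable, by the argument of \cite{Davis77}: if $a$ is the first term and $b$ is the first term larger than $a$, then $2b-a$ comes after $b$. So $3$ is exactly the greatest length of an increasing progression that must appear.

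The decreasing $4$-APs of our permutation are severely restricted. Each has a negative term, so the positive terms form a permutation as in Ho's theorem. Thompson \cite{Thompson26} showed that for any finite set of integers there is a permutation of $\Z$ in which no $4$-AP starts in that set. In our permutation no $4$-AP meets a prescribed finite set in any position, and every other integer lies in only finitely many $4$-APs. Permutations of the positive integers in which all $4$-APs have difference divisible by $2$, and then by $2^K$, were constructed in \cite{LeSaulnier11} and \cite{Adenwalla24}. Ours has this property on all of $\Z$, and each common difference occurs only finitely often.

To avoid $4$-APs in both directions one can omit some integers. Let $\beta_{\Z}(4)$ be the supremum of $\liminf_{n\to\infty}|A\cap[-n,n]|/(2n+1)$ over the sets $A\subseteq\Z$ that can be permuted to avoid $4$-APs. The bound $\beta_{\Z}(4)\geq\frac23$ of \cite{Adenwalla24} was improved to $\beta_{\Z}(4)=1$ by Geneson \cite{Geneson26}, who noted that his construction gives no set of lower density one. Theorem \ref{density} gives such a set. It omits only $O(n/(\log n\log\log n))$ integers from $[-n,n]$.

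K\'arolyi and Komj\'ath \cite[Lemma 8]{Karolyi17} permuted the rationals to avoid $6$-APs. In Theorem \ref{rationals} we permute them to avoid increasing $4$-APs and all $5$-APs. Thus the main theorem of \cite{Adenwalla24} holds for $\Q$ as well as for $\Z$.

Our constructions build on several earlier ideas. Binary orders go back to \cite{Davis77} and \cite{Ardal11}. Listing residue classes in a binary order, with ranges of geometrically decreasing size, comes from \cite{LeSaulnier11} and \cite{Adenwalla24}. Using opposite orders for positive and negative terms is due to Geneson \cite{Geneson26}, who works with a fixed modulus and leaves gaps between blocks. From Ho \cite{Ho26} we take the idea of refining the classes until each holds at most one earlier term, and then listing each class in reverse order. We combine the last two ideas through Lemma \ref{cells}, which allows an arbitrary new partition at every stage. We also place each earlier term in a class that receives no new terms. For this we alternate the binary order from level to level, much as Thompson \cite{Thompson26} alternates his constraints. The proofs below are self-contained.

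\section{Permutations Avoiding Increasing 4-APs}

A \emph{dyadic class} is a residue class modulo $2^v$ for some $v\geq0$. It is the union of two classes modulo $2^{v+1}$, its \emph{halves}. Suppose that one half of every dyadic class has been designated as first. For $x\neq y$, write $x\lhd y$ if $x$ is in the first half of the smallest dyadic class containing both $x$ and $y$. This is a linear order on $\Z$, called a \emph{binary order}. Given two disjoint dyadic classes, every element of one precedes every element of the other, so a partition into dyadic classes is also ordered by $\lhd$. The following property is standard.

\begin{lemma}\label{zigzag}
If $x,y,z$ is a nonconstant arithmetic progression, then $x\lhd y$ if and only if $z\lhd y$.
\end{lemma}

\begin{proof}
Let $2^v$ be the largest power of $2$ dividing $y-x$. The three terms lie in one class modulo $2^v$, with $x$ and $z$ in one half and $y$ in the other.
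\end{proof}

Write $\lhd_+$ for $\lhd$ and $\lhd_-$ for its reverse. The \emph{direction} of a progression is the sign of its common difference. A three-term progression $x,y,z$ with direction $\tau$ is \emph{critical} if $x\lhd_\tau y$. By Lemma \ref{zigzag}, in any nonconstant progression $x_1,x_2,x_3,x_4$,
\begin{equation}\label{exactlyone}
\text{exactly one of the triples $x_1,x_2,x_3$ and $x_2,x_3,x_4$ is critical.}
\end{equation}
So it is enough to control the critical $3$-APs of a permutation.

We build permutations in stages, beginning with the single term $0$. Stage $n\geq1$ has sign $\sigma=(-1)^n$ and uses the following data:
\begin{itemize}
\item an integer $r\geq n$ such that all terms listed so far lie in $[-r,r]$;
\item a partition of $\Z$ into dyadic classes $C_1\lhd_\sigma C_2\lhd_\sigma\cdots\lhd_\sigma C_m$, called \emph{cells};
\item integers $N_1,\ldots,N_m$, called \emph{bounds}, with $N_m\geq r$ and $N_i\geq3N_{i+1}$ for $i<m$.
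\end{itemize}
The \emph{block} $B_i$ consists of the integers $y\in C_i$ with $0<\sigma y\leq N_i$ that have not yet been listed. We append $B_1,B_2,\ldots,B_m$ in turn, each in some order. Since $r\geq n$, every integer is eventually listed. We call the result a \emph{staged permutation}. The order $\lhd$ stays fixed throughout, but the partitions at different stages need not be related.

Each cell is a residue class. So if two consecutive terms of a progression lie in the same cell, then all of its terms do.

\begin{lemma}\label{cells}
Let $x,y,z$ be a critical $3$-AP with direction $\tau$ in a staged permutation, and let $y$ belong to the block $B_i$ of a stage with sign $\sigma$. Then $x,y,z\in C_i$. If $\tau=-\sigma$, then also $x\in B_i$.
\end{lemma}

\begin{proof}
We consider the two directions separately.

\medskip
\noindent
\textbf{Case 1}: Let $\tau=\sigma$. Every term before $y$ either lies in $[-r,r]$ or has sign $\sigma$, so $\sigma x\geq-r$. Hence
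\begin{equation}\label{reach}
0<\sigma y<\sigma z=2\sigma y-\sigma x\leq2N_i+r\leq3N_i.
\end{equation}
Suppose that $z\notin C_i$. Since $x\lhd_\sigma y$, Lemma \ref{zigzag} gives $z\lhd_\sigma y$, so $z\in C_j$ for some $j<i$. By \eqref{reach} we have $0<\sigma z\leq N_j$, so $z$ has been listed by the end of $B_j$. This is impossible, as $z$ comes after $y$. Therefore $z\in C_i$, and so $x\in C_i$. \hfill$\diamond$

\medskip
\noindent
\textbf{Case 2}: Let $\tau=-\sigma$. Then $y\lhd_\sigma x$ and $\sigma x>\sigma y>0$. Suppose that $x$ was listed at an earlier stage, which must have had sign $\sigma$. At that stage the cell of $y$ was equal to, or came before, the cell of $x$. Its bound was therefore at least $\sigma x$, and so $y$ was listed by the end of that stage. This is a contradiction, so $x$ lies in a block $B_j$ of the same stage as $y$. We have $j\leq i$ because $x$ comes before $y$, and $j\geq i$ because $y\lhd_\sigma x$. Thus $x\in B_i$, and so $z\in C_i$. \hfill$\diamond$

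\medskip
\noindent
These cases prove the lemma.
\end{proof}

Call a progression \emph{$M$-remote} if all its terms have absolute value greater than $M$ and its common difference is divisible by $2^M$.

\begin{theorem}\label{main}
For every integer $K\geq1$ there is a permutation of the integers with no increasing $4$-AP and no $5$-AP, in which
\begin{enumerate}
\item[(i)] the last two terms of every $4$-AP are negative;
\item[(ii)] every $4$-AP is $K$-remote;
\item[(iii)] for each integer $M\geq1$, all but finitely many $4$-APs are $M$-remote.
\end{enumerate}
\end{theorem}

\begin{proof}
We first choose the binary order. For $v\geq1$, each class modulo $2^v$ contains exactly one integer of $[-2^{v-1},2^{v-1})$, and we call the half containing that integer \emph{central}. Put the central half first if $v$ is even and second if $v$ is odd. For $v=0$, put the even integers first. Note that if $p\in[-2^{k-1},2^{k-1})$, then $p$ is in the central half of its class modulo $2^v$ for every $v\geq k$.

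Now we specify stage $n$, with sign $\sigma$. Choose $r\geq\max(n,K)$ so that $[-r,r]$ contains all earlier terms, and let $k=r+1$. Then $[-r,r]\subset[-2^{k-1},2^{k-1})$. We go through the classes modulo $2^k$ from last to first in the order $\lhd_\sigma$, splitting each into cells. Bounds are assigned to the cells in the same backwards order: the last cell gets $3r$, and every other cell gets three times the bound of the cell following it.

Let $D$ be the next class to be split, and let $p$ be its element in $[-2^{k-1},2^{k-1})$. Let $N$ be the largest bound assigned so far, with $N=r$ if there is none. Since $4>3$, we can choose $t\geq1$ with
\begin{equation}\label{choice}
2^{k+2t}>3^{t+1}N+2^{k-1}.
\end{equation}
Split $D$ into the \emph{core} $p+2^{k+2t}\Z$ and the $2t$ \emph{ordinary} cells
$$p+2^v+2^{v+1}\Z,\qquad k\leq v<k+2t.$$
The ordinary cell with index $v$ is the non-central half of $p+2^v\Z$, while the core lies in the central half. Their relative order therefore alternates with $v$, so exactly $t$ of these ordinary cells follow the core in $\lhd_\sigma$. The core thus receives the bound $3^{t+1}N$. By \eqref{choice}, all its elements other than $p$ exceed this bound in absolute value. The cells now have two properties.
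\begin{enumerate}
\item[(a)] At most one element of each core has been listed by the end of the stage.
\item[(b)] An ordinary cell is disjoint from $[-r,r]$, so it contains no term from before this stage. Any two of its elements are congruent modulo $2^r$.
\end{enumerate}
At every stage, whatever its sign, list the elements of each block in the order $\lhd_-$. This defines a staged permutation $P$.

Let $x,y,z$ be a critical $3$-AP in $P$. As $y$ is not the first term of $P$, it belongs to a block $B_i$ of some stage. By Lemma \ref{cells}, all three terms lie in $C_i$. Since $x$ comes before $y$, property (a) shows that $C_i$ is ordinary, and property (b) then gives $x\in B_i$. Hence $x\lhd_-y$. As the progression is critical, it must be decreasing. Lemma \ref{zigzag} gives $z\lhd_-y$, and $z$ comes after $y$, so $z\notin B_i$.

The term $w=2x-y$ cannot come before $x$ in $P$. Indeed $w\in C_i$, so by (b) we would have $w\in B_i$ and $w\lhd_-x\lhd_-y$, contrary to Lemma \ref{zigzag}. Therefore the last three terms of a $4$-AP in $P$ are never critical. By \eqref{exactlyone}, the first three terms of every $4$-AP in $P$ are critical.

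It follows that every $4$-AP in $P$ is decreasing. Also, if $x_1,\ldots,x_5$ were a $5$-AP, then both $x_1,x_2,x_3$ and $x_2,x_3,x_4$ would be critical, contrary to \eqref{exactlyone}. So $P$ has no $5$-AP.

Finally, let $x_1,x_2,x_3,x_4$ be a $4$-AP in $P$. We have shown that, at some stage $n$, its terms all lie in one ordinary cell $C_i$, with $x_1,x_2\in B_i$ and $x_3\notin B_i$. If that stage is negative, then $x_4<x_3<x_2<0$. If it is positive, then (b) shows that $B_i=C_i\cap(0,N_i]$ and $0\notin C_i$. As $x_3<x_2\leq N_i$, we again get $x_4<x_3<0$. This proves (i). By (b) the progression is $r$-remote, where $r\geq\max(n,K)$, which proves (ii). A progression is determined by its first two terms, so each stage accounts for only finitely many $4$-APs. Those from stages $n\geq M$ are $M$-remote, which proves (iii).
\end{proof}

By (iii), each integer and each common difference occurs in only finitely many $4$-APs of $P$. Multiplying $P$ by $-1$ exchanges the roles of the two directions. The doubling argument used in \cite{Adenwalla24} also gives a strengthening of Theorem 2 of that paper.

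\begin{corollary}\label{doubly}
There is a doubly infinite permutation of the integers with no increasing $4$-AP and no $5$-AP.
\end{corollary}

\begin{proof}
Let $p_1,p_2,\ldots$ be the permutation in Theorem \ref{main}, and consider
$$\ldots,\ 1-2p_3,\ 1-2p_2,\ 1-2p_1,\ 2p_1,\ 2p_2,\ 2p_3,\ \ldots.$$
The odd terms all precede the even terms, so there is no $3$-AP with odd difference. A progression with even difference $d$ lies in one of the two halves. In either case it comes from a progression of the same length in $P$ with difference $d/2$.
\end{proof}

\section{Density Bounds}

We now remove the $4$-APs of both directions by deleting a gap beyond each block, as in \cite{Adenwalla24} and \cite{Geneson26}. Lemma \ref{cells} lets the cells become finer as the bounds grow, so these gaps can be made sparse.

\begin{theorem}\label{density}
Let $\delta_1\geq\delta_2\geq\cdots>0$ satisfy $\sum_e\delta_e=\infty$. There is a set $A\subseteq\Z$ that can be permuted to avoid $4$-APs, contains all integers in $[-3,3]$, and for each $e\geq1$ omits at most $2\delta_e3^e+1$ of the integers $x$ with $3^e<|x|\leq3^{e+1}$. In particular, $A$ can be chosen so that
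$$|(\Z\setminus A)\cap[-n,n]|=O\left(\frac{n}{\log n\,\log\log n}\right).$$
\end{theorem}

\begin{proof}
Fix any binary order. Let $d_e$ be the least nonnegative integer with $2^{-d_e}\leq\delta_e$. Then $d_1\leq d_2\leq\cdots$ and $\sum_e2^{-d_e}=\infty$. We construct a staged permutation in which each exponent $e\geq1$ is used for exactly one cell $D_e$. This cell will be a class modulo $2^{d_e}$ with bound $3^e$.

At stage $n$, with sign $\sigma$, let $f$ be the least unused exponent and take $r=3^f$. We have $r\geq n$, and all earlier terms lie in $[-r,r]$. For $e=f,f+1,\ldots$, let $D_e$ be the last class modulo $2^{d_e}$, in the order $\lhd_\sigma$, that is disjoint from $D_f,\ldots,D_{e-1}$. Since the $d_e$ are nondecreasing, the uncovered set is always a union of classes modulo $2^{d_e}$. So this choice is possible until $\Z$ is covered, which happens after finitely many steps because $\sum_e2^{-d_e}$ diverges. The cells are chosen from last to first, so the bounds $3^e$ meet the requirements for a stage. List each block in the order $\lhd_\sigma$, and define the gap
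$$G_e=\{z\in D_e:\ 3^e<\sigma z\leq3^{e+1}\}.$$

Let $x,y,z$ be a critical $3$-AP in the resulting permutation, with $y$ in the block of $D_e$. Let $\sigma$ be the sign of that stage. If the direction were $-\sigma$, then Lemma \ref{cells} would put $x$ in the same block. This would give $x\lhd_\sigma y$, and the progression would not be critical. So the direction is $\sigma$. By Lemma \ref{cells} and \eqref{reach}, we have $z\in D_e$ and $0<\sigma z\leq3^{e+1}$, and Lemma \ref{zigzag} gives $z\lhd_\sigma y$. If $\sigma z\leq3^e$, then $z$ would be listed before $y$, either at an earlier stage or in the same block. Hence $z\in G_e$.

By \eqref{exactlyone}, every $4$-AP therefore meets $\bigcup_eG_e$. Deleting this set leaves a permutation of $A=\Z\setminus\bigcup_eG_e$ with no $4$-AP. The omitted integers with $3^e<|x|\leq3^{e+1}$ are exactly those of $G_e$, and
$$|G_e|\leq2\cdot3^e\cdot2^{-d_e}+1\leq2\delta_e3^e+1.$$
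For the last assertion, take $\delta_e=1/(e\log(e+1))$ and sum over the exponents with $3^e<n$.
\end{proof}

In particular, the supremum $\beta_{\Z}(4)=1$ is attained by a set of natural density one.

\section{Permutations of the Rationals}

Let $\Z_{(2)}$ be the set of rationals with odd denominator. In this section a dyadic class is a set $a+2^v\Z_{(2)}$ with $a\in\Q$ and $v\in\Z$. Each again has two halves, and binary orders on $\Q$ are defined as before. Lemma \ref{zigzag} holds with the same proof, taking $v$ to be the $2$-adic valuation of $y-x$.

Case 2 of Lemma \ref{cells} does not carry over, because new rationals appear between the old ones. We instead list positive and negative terms together, taking the positive ranges to be much longer.

\begin{theorem}\label{rationals}
There is a permutation of the rationals with no increasing $4$-AP and no $5$-AP.
\end{theorem}

\begin{proof}
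Fix an enumeration $q_1,q_2,\ldots$ of $\Q$. In each dyadic class, put second the half that contains the $q_j$ of least index in that class, and let $\lhd$ be the resulting binary order. For any rational $p$ and all sufficiently large $v$, the element of least index in $p+2^v\Z_{(2)}$ is $p$. So for all sufficiently large $v$, the rational $p$ is the last element of this class under $\lhd$.

Start with the empty sequence. At stage $n$, choose positive integers $h$ and $r$ such that $q_n$ and all earlier terms lie in $\Lambda\cap[-r,r]$, where $\Lambda=\frac1h\Z$. Choose $v\geq0$ so large that every earlier term $p$ is last in $p+2^v\Z_{(2)}$. The dyadic classes of this level divide $\Lambda$ into finitely many cells $C_1\lhd C_2\lhd\cdots\lhd C_m$, which are the cosets of a subgroup of $\Lambda$. Put
$$L_i=3^{m-i}r,\qquad R_i=3^{m-i}L_1.$$
Let $B_i$ consist of the unlisted elements of $C_i\cap[-L_i,R_i]$, in the reverse of the order $\lhd$, and append $B_1,\ldots,B_m$. The rational $q_n$ has now been listed, so the process gives a permutation of $\Q$. By the choice of $v$, the elements of each cell that are listed by the end of the stage appear in the reverse of the order $\lhd$.

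Let $x,y,z$ be a $3$-AP in this permutation with $x\lhd y$, and let $y$ belong to the block $B_i$ of some stage. Then $x$ and $z$ lie in the lattice $\Lambda$ of that stage. Since $x$ comes before $y$ and $x\lhd y$, we have $x\notin C_i$. So consecutive terms of the progression lie in different cells. Lemma \ref{zigzag} gives $z\lhd y$, so $z\in C_j$ for some $j<i$. As $z$ comes after $y$, it follows that
\begin{equation}\label{outside}
z\notin[-3L_i,3R_i].
\end{equation}
We show that the following two cases cannot occur.

\medskip
\noindent
\textbf{Case 1}: The progression is increasing. Every term listed by the end of the stage is at least $-L_1$, so
$$-L_i\leq y<z=2y-x\leq2R_i+L_1\leq3R_i.$$
This contradicts \eqref{outside}. \hfill$\diamond$

\medskip
\noindent
\textbf{Case 2}: The term $w=2x-y$ comes before $x$. Lemma \ref{zigzag} gives $x\lhd w$, so $w$ lies in a later cell than $x$. If $w$ were listed at the current stage, it would come after $x$. So $w$ is an earlier term and $|w|\leq r$. Then $z=(3y-w)/2$ lies in $[-2L_i,2R_i]$, which contradicts \eqref{outside}. \hfill$\diamond$

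\medskip
\noindent
By Lemma \ref{zigzag}, an increasing $4$-AP $x_1,\ldots,x_4$ has $x_1\lhd x_2$ or $x_2\lhd x_3$, and Case 1 excludes both. A $5$-AP $x_1,\ldots,x_5$ has $x_2\lhd x_3$ or $x_3\lhd x_4$, and Case 2 excludes both.
\end{proof}

\section{Open Questions}

The main question in the area is still unanswered.

\begin{question}[\cite{Adenwalla24,Bloom}]
Is there a permutation of the integers with no $4$-AP in either direction?
\end{question}

In Theorem \ref{main}, the only remaining $4$-APs have their first two terms in one block and continue beyond it to the left. We do not know how to remove these without omitting integers. It would be enough to find a permutation with only finitely many $4$-APs, or one with no $4$-AP whose difference is divisible by some fixed $q$. The multiples of a suitable integer would then give a positive answer after rescaling. So part (iii) of the theorem cannot be strengthened in either of these ways without settling the question.

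\begin{question}[\cite{Adenwalla24,Davis77}]
Can the integers be arranged in a doubly infinite permutation with no $4$-AP?
\end{question}

The construction in Corollary \ref{doubly} turns a positive answer to the first question into a positive answer to this one.

\begin{question}
Is there a set $A\subseteq\Z$ with $\sum_{x\notin A,\,x\neq0}1/|x|<\infty$ that can be permuted to avoid $4$-APs?
\end{question}

This is where the proof of Theorem \ref{density} stops, since the divergence of $\sum_e\delta_e$ is what allows the cells of each stage to cover $\Z$.

\begin{question}
Does every permutation of the rationals contain a $4$-AP?
\end{question}

If so, Theorem \ref{rationals} would be optimal in both directions. This would follow from a negative answer to the first question, and may be easier to prove.

\end{document}
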